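\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\df}{def}

\title{Prize-Collecting Ordered TSP and Multi-Path TSP below $1+2/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm for the \emph{Prize-collecting Ordered Traveling Salesman Problem} (PCOTSP) with approximation factor $1+\frac2e-\eps_0<1.7358$, where $\eps_0>0$ is an absolute constant. Alimi, M\"omke and Ruderer obtained $2.097$ for this problem. Even without penalties, the best factor in the literature is about $1.791$, due to Alimi and Ruderer.

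We sample from a linear program whose variables are paths and cycles. A primal--dual process guided by the LP solution then decides which penalties to pay, and this gives a factor arbitrarily close to $1+\frac2e$. To get below this value, we prove that whenever the analysis is almost tight, parity can be corrected more cheaply than by doubling the connecting forest.

The same factor holds for Prize-collecting Multi-Path TSP, for which the earlier factors were $2.41$ with penalties and about $1.883$ without.
\end{abstract}

\section{Introduction}

For the metric traveling salesman problem (TSP), the factor $\frac32$ of Christofides~\cite{Chr} and Serdyukov~\cite{Ser} stood until Karlin, Klein and Oveis Gharan~\cite{KKO} lowered it by a small constant. This paper concerns the combination of two well-studied extensions of the problem: optional vertices and ordering constraints.

In the Prize-collecting TSP (PCTSP), a vertex may be skipped in exchange for a penalty. Bienstock et al.~\cite{BGSW} obtained the factor $2.5$ by threshold rounding, and Goemans and Williamson~\cite{GW} obtained $2$ by the primal--dual method. Archer et al.~\cite{ABHK} went below $2$. Further progress led to $1.599$ by Blauth, Klein and N\"agele~\cite{BKN}, to $1.556$ by Li~\cite{Li}, and recently to a factor slightly below $\frac32$ by Alimi~\cite{Ali}.

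In the Ordered TSP (OTSP), $k$ given terminals must appear on the tour in a given order. Armbruster, Mnich and N\"agele~\cite{AMN} and B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS} obtained the factor $\frac32+\frac1e$. The more general Multi-Path TSP asks for $k$ paths with given endpoints that together visit all vertices, and \cite{BFMS} gives a $2.214$-approximation for it. Alimi and Ruderer~\cite{AR} improved these two factors to $1+\frac{e}{2(e-1)}\approx1.791$ and $\frac{5e-2}{3e-2}\approx1.883$.

Alimi, M\"omke and Ruderer~\cite{AMR} studied the prize-collecting versions of both problems and proved the factors $2.097$ and $2.41$. Inserting the newer PCTSP factors into their analysis lowers the first number only slightly. For constant $k$, the problems reduce to PCTSP with an arbitrarily small loss~\cite{Li2}. Here $k$ is part of the input.

\subsection{Our Contribution and Overview of Techniques}

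In both problems we are given a complete graph on a set $V$ of $n$ vertices, with metric lengths $c\ge0$ and penalties $\pi_v\ge0$. The \emph{cost} of a solution is its length plus the penalties of the vertices it does not visit.

\begin{definition}
In the \emph{Prize-collecting Ordered TSP (PCOTSP)} we are also given terminals $o_1,\dots,o_k$. We seek a minimum-cost tour that visits all terminals in this cyclic order.
\end{definition}

\begin{definition}
In the \emph{Prize-collecting Multi-Path TSP} we are also given terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. We seek a minimum-cost family consisting of one $s_i$-$t_i$ path for each $i$.
\end{definition}

\begin{theorem}\label{thm:ordered}
There are a constant $\eps_0>0$ and a deterministic polynomial-time $(1+\frac2e-\eps_0)$-approximation algorithm for PCOTSP.
\end{theorem}

\begin{theorem}\label{thm:multi}
With the same $\eps_0$, there is a deterministic polynomial-time $(1+\frac2e-\eps_0)$-approximation algorithm for Prize-collecting Multi-Path TSP.
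\end{theorem}

With large penalties, the theorems also improve the factors of~\cite{AR} for OTSP and Multi-Path TSP. The constant $\eps_0$ is tiny, and we do not optimize it.

The value $1+\frac2e$ arises as follows. Suppose that we can sample one path between each pair of consecutive terminals, with expected total length $\opt$, so that every vertex lies on one path in expectation. A vertex is then missed with probability at most $\frac1e$. A forest of expected length at most $\opt/e$ connects the missed vertices~\cite{AMN,BFMS}, and we double it. This scheme underlies \cite{ADMPV,AR}. The stroll relaxation used in~\cite{AR}, however, decomposes into trees rather than paths, and the branches of the trees cause an additional loss. Our proof has three parts.

First, we show that an optimal solution can be cut, at negligible cost, into paths and cycles that a dynamic program over metric balls can optimize. The dynamic program is in the style of Arora~\cite{Aro} and Talwar~\cite{Tal}, but works in every metric. Each cycle leaves one of its vertices to be covered by another path or cycle. A linear order determines this vertex, and we allow the order to depend on the fractional solution.

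Second, we handle the penalties by a Goemans--Williamson process~\cite{GW} in which the fractional solution controls how fast budgets are spent. As in \cite{ABHK,Ali}, we decide only after the growth which vertices count as connected already. The process itself supplies the linear order. This yields the factor $1+\frac2e$ on length and $\frac53$ on penalties.

Third, we improve on doubling. Because of the slack on penalties, it suffices to do so when penalties make up a tiny part of the optimum, and then threshold rounding applies. Alimi~\cite{Ali} combines two algorithms in the same way for PCTSP. We group nearly parallel edges of the fractional solution into bundles. If much of the length lies in bundles of weight bounded away from one, a first-moment argument finds many cycles among the missed vertices, and these shorten the parity correction. Otherwise the edge vector of the solution is almost integral, and we show that about a third of it pays for the parity correction. This suffices because $\frac13<\frac1e$.

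\section{Prize-collecting Ordered TSP}

This section sets up the linear program and outlines the algorithm. The proofs and the details of the rounding steps are in Section~\ref{sec:analysis}.

\subsection{Preliminaries and Definitions}\label{sec:prelim}

Put $\alpha=1+\frac2e$. Replace each $o_i$ by two copies $t_{i-1}$ and $s_i$ at distance zero, with indices modulo $k$. Let $O$ be the set of these $2k$ terminals, and let $N=V\setminus O$. It suffices to find an $s_i$-$t_i$ walk for each $i$, since concatenating and shortcutting the walks gives an ordered tour. Fix an optimal solution consisting of paths $P_1^*,\dots,P_k^*$, with length $L^*$, penalty $\Pi^*$ and cost $\opt=L^*+\Pi^*$. Instances with $\opt=0$ are trivial, so we assume $\opt>0$.

We use three standard facts.
\begin{itemize}
\item \emph{Grafting.} Suppose that we add to the $k$ walks a multigraph with even degrees, and that every edge of the union is connected to a terminal. Then every nontrivial component of the added multigraph meets a walk, and its Euler tour can be inserted there. So the union yields a solution of at most the same length that visits all its vertices.
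\item \emph{Kruskal's formula.} Let $H$ be a multigraph on $W\supseteq O$. Let $\conn(H)$ be the least length of an edge set on $W$ that, together with $H$, connects every vertex of $W$ to a terminal. Then $\conn(H)$ is the integral over $\tau>0$ of the number of terminal-free components of $(W,\,H\cup\{f:c_f<\tau\})$.
\item \emph{Joins}~\cite{EJ}. Let $\odd(F)$ be the set of odd-degree vertices of an edge set $F$. If $z\ge0$ satisfies $z(\delta(U))\ge1$ whenever $|F\cap\delta(U)|$ is odd, then a shortest $\odd(F)$-join has length at most $c(z)$. A shortest join can be computed in polynomial time.
\end{itemize}

\subsection{A linear program over paths and cycles}

A \emph{ball} is a set $B(z,r)=\{v\in V:c(z,v)\le r\}$ with $z\in V$. An \emph{$h$-region} is an intersection of at most $h$ sets, each of which is a ball or the complement of a ball. The \emph{pieces} of a path $P$ in a set $R$ are the maximal subpaths of $P$ with all vertices in $R$.

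\begin{definition}
A path $P$ is \emph{$h$-separable} if there is a binary tree of $h$-regions with root $V$, in which every inner region is the disjoint union of its two children, such that $P$ has at most $h$ pieces in every region and at most $h$ vertices in every leaf. An \emph{$h$-separable cycle} is an $h$-separable path with at least two vertices, together with an edge joining its ends.
\end{definition}

The parameter $h\ge3$ will be a constant. Note that a doubled edge is an $h$-separable cycle.

Let $\prec$ be a linear order on $V$ in which the terminals come first. The \emph{top} of a vertex set or subgraph is its first vertex under $\prec$. The \emph{columns} of our LP are the $h$-separable $s_i$-$t_i$ paths, which form the set $\mathcal P_i$, and the $h$-separable cycles. A path \emph{covers} all its vertices, and a cycle covers all its vertices except its top. Let $\cov(Q)$ be the set of non-terminals covered by $Q$. For a given $y\in[0,1]^N$, consider
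\begin{equation}\tag{LP$(y,\prec)$}
\begin{aligned}
\text{minimize}\quad &\sum_Q\lambda_Q\,c(Q)\\
\text{subject to}\quad &\sum_{P\in\mathcal P_i}\lambda_P=1 &&(i=1,\dots,k),\\
&\sum_{Q:\,v\in\cov(Q)}\lambda_Q\ge y_v &&(v\in N),\\
&\lambda\ge0 .
\end{aligned}
\end{equation}
For a feasible $\lambda$ we write $L=\sum_Q\lambda_Qc(Q)$ and $\Pi=\sum_{v\in N}\pi_v(1-y_v)$.

\begin{lemma}\label{lem:lp}
Fix rational constants $\eps,\mu>0$ and a polynomial-time rule that assigns to every $y\in[0,1]^N$ an order $\prec_y$ with the terminals first. For a suitable constant $h$, we can compute in polynomial time a vector $y$ and a feasible solution $\lambda$ of $\mathrm{LP}(y,\prec_y)$ with
\[
L+\mu\Pi\le L^*+\mu\Pi^*+\eps\,\opt .
\]
\end{lemma}

\subsection{Overview of the algorithm}

Algorithm~\ref{alg:main} uses two small constants $\theta$ and $\eps$, which are fixed in Section~\ref{sec:total}.

\begin{algorithm}[ht]
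\caption{Approximating PCOTSP}\label{alg:main}
\begin{algorithmic}[1]
\State Apply Lemma~\ref{lem:lp} with $\mu=0.97$ and the lifetime order of Section~\ref{sec:penalties}.
\State Sample paths and cycles, connect and prune (Lemma~\ref{lem:gw}).\label{line:first}
\State Apply Lemma~\ref{lem:lp} again, with $\mu=1/\theta$ and $N$ ordered by non-increasing $y_v$.\label{line:second}
\State Let $W=O\cup\{v\in N:y_v\ge1-\theta\}$.
\State Compute three solutions that visit $W$ (Lemmas~\ref{lem:double}, \ref{lem:light} and~\ref{lem:heavy}).\label{line:three}
\State \Return the cheapest of the four solutions.
\end{algorithmic}
\end{algorithm}

To \emph{sample the paths} means to choose, independently for each $i$, a path $P_i\in\mathcal P_i$ with probabilities $\lambda$. We describe all four roundings as randomized procedures. Each analysis bounds the cost, for every outcome, by an explicit linear combination of polynomially many terms. Each term either depends on a single random choice or indicates that no sampled column belongs to a given family. The conditional expectations of such terms are easy to compute, so the method of conditional expectations makes all four roundings deterministic.

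\section{Analysis of Algorithm~\ref{alg:main}}\label{sec:analysis}

\subsection{Computing the Fractional Solution}

\begin{lemma}\label{lem:dp}
Given $u\ne v$ and $w\in\mathbb Q^V$, an $h$-separable $u$-$v$ path minimizing $c(P)-w(V(P))$ can be found with $n^{O(h)}$ arithmetic operations.
\end{lemma}

\begin{proof}
There are $n^{O(h)}$ regions, and splits with an empty child can be omitted. A state consists of a region $R$ and at most $h$ pairs of vertices of $R$, where the two vertices of a pair may coincide. Its value is the least length minus prize of a system of vertex-disjoint paths in $R$ that has these ends and admits a tree as in the definition, with root $R$.

Systems with at most $h$ vertices are enumerated. Every other system arises from a partition of $R$ into two regions $R'$ and $R''$, a system for each of them, and edges between $R'$ and $R''$ that join ends of their paths. Conversely, every such combination that forms paths with the prescribed ends is admissible. Whether it does depends only on the two states and the joining edges. Hence we can compute all values in order of increasing $|R|$.
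\end{proof}

A \emph{split} of a path $P$ consists of an $h$-separable path, which has the same ends as $P$ and contains $\tp(P)$, and of some $h$-separable cycles. They must use only vertices of $P$ and together cover all of them.

\begin{lemma}\label{lem:split}
For every $\eps\in(0,1]$ there is an $h$ such that, for every metric and every order $\prec$, every path $P$ has a split of total length at most $(1+\eps)c(P)$.
\end{lemma}

\begin{proof}
The \emph{skeleton} of a subpath $Q$ is obtained by shortcutting $Q$ to its ends and its top. Its length is at most $\min\{c(Q),2\diam(Q)\}$, where $\diam(Q)$ is the largest distance between two vertices of $Q$. To \emph{detach} $Q$, we replace it by its skeleton, take a split of $Q$, and close the path of this split to a cycle. The closing edge has length at most $\diam(Q)$. The resulting cycles cover all vertices of $Q$ except $\tp(Q)$, which stays on the path. The ends and the top of $P$ also stay on the path.

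\emph{Straight paths.} Call $P$ \emph{$K$-straight} if $c(Q)\le K\diam(Q)$ for all subpaths $Q$. We first prove the lemma for such paths, with $h$ depending on $K$ and $\eps$, by induction on the number of vertices. If $c(P)=0$, take the skeleton and join every other vertex to the top by a doubled edge. Otherwise we grow a tree of regions in rounds, starting from $V$.

Suppose that $P$ has at most $m$ pieces in each current leaf. Consider a leaf $R$ whose pieces have total length $\ell>0$. Call a piece $Q$ \emph{long} if $c(Q)\ge\ell/(2m)$. The long pieces have total length at least $\ell/2$. For each long $Q$, choose $z\in V(Q)$ at distance $\diam(Q)$ from another vertex of $Q$. Call a radius $r\in[0,\diam(Q))$ and its ball $B(z,r)$ \emph{sparse} if at most $4Km$ edges of the pieces in $R$ cross this ball. An edge $f$ crosses $B(z,r)$ for a set of radii of measure at most $c_f$. So the radii that are not sparse have measure at most
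\[
\frac{\ell}{4Km}\le\frac{c(Q)}{2K}\le\frac{\diam(Q)}2 .
\]
Since $Q$ crosses each of its sparse balls, the edges of $Q$ that cross one of them have total length at least $\diam(Q)/2\ge c(Q)/(2K)$.

Subdivide $R$ by the sparse balls of the first long piece, from the largest to the smallest. Subdivide each resulting leaf in the same way for the second long piece, and so on. Every new region is the intersection of $R$ with at most two sparse balls or complements per long piece. It therefore needs at most $2m$ more sets in its description and contains at most $m+8Km^2$ pieces.

One round does this for all leaves. It multiplies the total length of the pieces in the leaves by at most $1-1/(4K)$. After a number of rounds depending only on $K$ and $\eps$, this length is at most $\eps c(P)/3$. The numbers of pieces per region and of sets per description are also bounded in terms of $K$ and $\eps$.

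Now detach every piece in a leaf that has at least two vertices. These pieces are proper $K$-straight subpaths, so the induction hypothesis applies to them. The number of pieces in each region does not change, and each piece in a leaf keeps at most three vertices. Thus the remaining path is $h$-separable for some $h=h(K,\eps)$. The total length is at most $c(P)+(2+\eps)\eps c(P)/3\le(1+\eps)c(P)$.

\emph{General paths.} Fix $K\ge3$. While the current path is not $K$-straight, take a minimal subpath $Q$ with $c(Q)>K\diam(Q)$. By minimality, and since its last edge has length at most $\diam(Q)$, the path $Q$ is $(K+1)$-straight. Detach it, using the first part with accuracy $1/K$. This removes at least one vertex and shortens the path by at least $(1-2/K)c(Q)$. The new cycles have length at most $(1+2/K)c(Q)$. Finally, apply the first part to the remaining path. The total length is at most $\frac{1+2/K}{1-2/K}\,c(P)$, which is at most $(1+\eps)c(P)$ for large $K$.
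\end{proof}

Since the order depends on $y$, we cannot simply make $y$ a variable of the LP. We use online gradient descent~\cite{Zin} instead.

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Assume $\eps\le1$, and take $h$ from Lemma~\ref{lem:split} for accuracy $\eps/2$. The dual of $\mathrm{LP}(y,\prec)$ maximizes $\sum_ia_i+w\cdot y$ over $a\in\mathbb R^k$ and $w\in\mathbb R_{\ge0}^N$, subject to
\[
a_i+w(\cov(P))\le c(P)\quad(P\in\mathcal P_i),\qquad w(\cov(C))\le c(C)\quad(C\text{ a cycle column}).
\]
Lemma~\ref{lem:dp} separates these constraints. For cycles, we enumerate the closing edge and the top, and use very large positive and negative prizes to force the top and to forbid all earlier vertices. So the ellipsoid method yields an optimal primal solution of polynomial support and an optimal dual vertex $(a,w)$.

Let $y^*$ be the indicator vector of the non-terminals visited by the optimum. Summing the dual constraints over splits of $P_1^*,\dots,P_k^*$ gives $\sum_ia_i+w\cdot y^*\le(1+\eps/2)L^*$, whatever the order is. Hence, for every $y$, optimal solutions of $\mathrm{LP}(y,\prec_y)$ and its dual satisfy
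\begin{equation}\label{eq:grad}
L+\mu\Pi\le(1+\eps/2)L^*+\mu\Pi^*+g\cdot(y-y^*),\qquad\text{where } g=w-\mu\pi .
\end{equation}

Let $U=\sum_ic(s_i,t_i)+\sum_{v\in N}\min\{\pi_v,2c(v,O)\}$, so that $\opt\le U\le(2n+1)\opt$. Fix $y_v=0$ if $c(v,O)>U$, and fix $y_v=1$ if $\pi_v>U$. These values agree with $y^*$, and we restrict all vectors to the remaining coordinates. The doubled edge from $v$ to its nearest terminal shows that $w_v\le2c(v,O)$. So $|g_v|\le G:=(2+\mu)U$.

Start at $y=0$ and perform $T^2$ steps. Each step replaces $y$ by the projection $y'$ of $y-\sigma g$ onto the unit cube, where $\sigma=1/(GT)$. Then
\[
2\sigma\,g\cdot(y-y^*)\le\|y-y^*\|^2-\|y'-y^*\|^2+\sigma^2nG^2 .
\]
Summing over all steps shows that the average of $g\cdot(y-y^*)$ is at most $nG/T$. This is at most $\eps\,\opt/2$ for some $T=O(n^2)$. By~\eqref{eq:grad}, the iterate with the smallest $L+\mu\Pi$ is as required. The dual vertices have polynomial encoding length regardless of $y$, and hence so do the iterates.
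\end{proof}

\subsection{Accounting for the Penalties}\label{sec:penalties}

Given $y$, let $r_v=2$ if $y_v\ge\frac23$, and $r_v=4$ otherwise. The following process maintains a partition of $V$ into \emph{clusters}. Initially these are the \emph{root cluster} $O$ and the singletons $\{v\}$ for $v\in N$, where $\{v\}$ has budget $\pi_v$. The root cluster is always \emph{active}. Any other cluster is active as long as its budget is positive. While active, it has a \emph{leader} $v$, initially its only vertex, and it spends its budget at rate $r_v$.

An edge between two clusters gains \emph{load} at a rate equal to the number of active clusters among the two. When its load reaches its length, it becomes a \emph{merge edge} and the two clusters merge. Simultaneous events are handled one at a time. A cluster that merges with the root cluster loses its budget and its leader. In any other merge the budgets are added, and among the leaders of the active parts, one with the largest $y$-value remains the leader. The process ends when only the root cluster is left.

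Each $v\in N$ is a leader during an initial time interval $[0,\ell_v)$. The \emph{lifetime order} lists the terminals first and then $N$ by non-increasing $\ell_v$. With this order, we have
\begin{align}
2\sum_{v\in\cov(Q)}\ell_v&\le c(Q)&&\text{for every column }Q,\label{eq:g1}\\
\sum_{v\in N}r_v\ell_v(1-y_v)&\le\Pi,\label{eq:g2}\\
\sum_{v\in S}r_v\ell_v&=\pi(S)&&\text{for every cluster $S$ that becomes inactive.}\label{eq:g3}
\end{align}
For~\eqref{eq:g1}, consider a time $\tau$. The vertices $v\in\cov(Q)$ with $\ell_v>\tau$ lead distinct active clusters. If $Q$ is a path, its ends lie outside these clusters. If $Q$ is a cycle and there is such a vertex $v$, then the top of $Q$ is a terminal or leads another cluster. So $Q$ crosses each of these clusters at least twice, and its load grows at a rate of at least twice their number. For~\eqref{eq:g2}, sum the budget times $1-y_{\mathrm{leader}}$ over all clusters with a leader. This sum starts at $\Pi$ and does not increase in a merge, and each leader $v$ decreases it at rate $r_v(1-y_v)$. Equation~\eqref{eq:g3} says that the leaders in $S$ have spent the whole budget of $S$.

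\begin{lemma}\label{lem:gw}
From a feasible solution of $\mathrm{LP}(y,\prec)$ for the lifetime order, we can compute a solution of cost at most $\alpha L+\frac53\Pi$.
\end{lemma}

\begin{proof}
Sample the paths, and sample each cycle $C$ independently with probability $\min\{1,\lambda_C\}$. Let $H$ be the union of the sampled columns, with multiplicities. Then $\E[c(H)]\le L$. Each $v\in N$ is \emph{uncovered}, that is, covered by no sampled column, with probability at most $e^{-y_v}$.

At any moment of the process, the \emph{blocks} are the classes of the finest partition of $V$ in which every current cluster and every sampled column lies within one class. A block is \emph{live} if it contains an active cluster, and \emph{dead} otherwise. The blocks of all moments form a laminar family. Let $F$ consist of the merge edges that joined two different blocks. This is a spanning tree on the initial blocks.

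We now prune, starting with $X=\emptyset$. While some set that was a dead block at some moment has exactly one edge of $F$ leaving it, add its vertices to $X$ and delete all edges of $F$ incident to them. Throughout, $F$ is a spanning tree on the initial blocks outside $X$. Finally, discard the sampled cycles inside $X$ and add two copies of $F$. By grafting, we obtain a solution that visits $V\setminus X$.

To bound $c(F)$, consider a time $\tau$ at which no event occurs. The edges of $F$ that are not yet merge edges form a tree on the current blocks not contained in $X$. Every dead block has degree at least two in this tree. If $p$ of its blocks other than the root block are live, then the degrees of all live blocks sum to at most $2p$. So the load on $F$ grows at rate at most $2p$.

Let $v$ be the top of one of these $p$ blocks. The block contains a leader, so $\ell_v>\tau$. The vertex $v$ is uncovered, since a sampled column covering it would put an earlier vertex into its block. Also $v\notin X$, since a dead block containing $v$ can occur only after time $\tau$ and would contain the whole current block. Integrating over $\tau$ gives
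\[
c(F)\le2\sum_{v\notin X\text{ uncovered}}\ell_v .
\]

By laminarity, $X$ is a disjoint union of dead blocks, and hence of clusters that became inactive. So $\pi(X)=\sum_{v\in X}r_v\ell_v$ by~\eqref{eq:g3}. By~\eqref{eq:g1}, the discarded cycles have length at least $2\sum_{v\in X\text{ covered}}\ell_v$. As $2\le r_v\le4$, the cost of the solution is at most
\[
c(H)+\sum_{v\text{ uncovered}}4\ell_v+\sum_{v\text{ covered}}(r_v-2)\ell_v .
\]
The expected coefficient of $\ell_v$ is at most
\[
r_v-2+(6-r_v)e^{-y_v}\le\tfrac4e\,y_v+\tfrac53\,r_v(1-y_v).
\]
By convexity, it suffices to check this inequality at the ends of the two ranges. For $r_v=2$, it is an equality at $y_v=1$ and reads $2.05\ldots\le2.09\ldots$ at $y_v=\frac23$. For $r_v=4$, it reads $3.02\ldots\le3.20\ldots$ at $y_v=\frac23$ and $4\le\frac{20}3$ at $y_v=0$. Finally, \eqref{eq:g1} and the covering constraints give $2\sum_v\ell_vy_v\le L$. Together with~\eqref{eq:g2}, this proves the lemma.
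\end{proof}

\subsection{When Doubling Is Not Tight}\label{sec:double}

Now let $(y,\lambda)$ be the solution from Step~\ref{line:second}, with $\theta\le\frac12$. Then $\pi(V\setminus W)\le\Pi/\theta$. By the choice of the order, a cycle that covers a vertex of $W$ has its top in $W$. So we can shortcut all columns to $W$, dropping cycles that cover nothing, and each vertex of $W\setminus O$ remains covered to extent at least $1-\theta$. From now on we work on $W$, and separability plays no further role.

Let $L_P$ and $L_C$ be the $\lambda$-weighted lengths of the paths and of the cycles, so $L_P+L_C\le L$. Let $x_f$ be the expected number of sampled paths that use the edge $f$. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ below are absolute. In particular, they do not depend on $\theta$.

For $\tau>0$, let $\cS(\tau)$ be the set of terminal-free components of $(W,\{f:c_f<\tau\})$. We call them \emph{cells}. The cells and the set $R(\tau)$ of all remaining vertices are the \emph{parts} at $\tau$. For every edge $f$ there is a $\beta_f\in[0,c_f]$ such that its ends lie in different parts exactly for $\tau\le\beta_f$. For $S\subseteq W$, define
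\[
q_i(S)=\Pr[P_i\text{ meets }S],\quad q(S)=\sum_iq_i(S),\quad\kappa(S)=\sum_iq_i(S)^2,\quad d(S)=\tfrac12x(\delta(S)).
\]
For a cell $S$, the number $d(S)$ is the expected total number of pieces of the sampled paths in $S$, so $d(S)\ge q(S)$. The following \emph{defects} measure how far the doubling analysis is from being tight:
\begin{align*}
\df(S)&=|1-q(S)|+\bigl(d(S)-q(S)\bigr)+\min\{1,\kappa(S)\},\\
D(\tau)&=d(R(\tau))+\sum_{S\in\cS(\tau)}\df(S),\\
\Delta&=\sum_fx_f(c_f-\beta_f)+\int_0^\infty D(\tau)\,d\tau .
\end{align*}
Call $S$ \emph{missed} if no sampled path meets it. Since $0\le e^{-p}-(1-p)\le p^2/2$ for $p\in[0,1]$,
\begin{equation}\label{eq:miss}
e^{-q(S)}-\kappa(S)/2\le\Pr[S\text{ missed}]\le e^{-q(S)} .
\end{equation}
In particular, every cell $S$ satisfies
\begin{equation}\label{eq:cell}
\bigl|\Pr[S\text{ missed}]-1/e\bigr|\le\df(S)\qquad\text{and}\qquad|d(S)-1|\le\df(S).
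\end{equation}

For a function $\phi$ on cells, write $\langle\phi\rangle=\int_0^\infty\sum_{S\in\cS(\tau)}\phi(S)\,d\tau$. Put
\[
M=\langle1\rangle,\qquad M_0=\langle\min\{1,q\}\rangle,\qquad\Gamma=M-M_0,\qquad\Psi=\langle\min\{1,\kappa\}\rangle .
\]
Counting the edges between different parts gives $\sum_fx_f\beta_f=\langle d\rangle+\int_0^\infty d(R(\tau))\,d\tau$. It follows that $M_0\le L_P$ and
\begin{equation}\label{eq:Delta}
\Delta=(L_P-M_0)+\Gamma+\Psi .
\end{equation}
Hence $\Gamma\le\Delta$ and $M\le L+\Delta$.

\begin{lemma}\label{lem:double}
We can compute a solution that visits $W$ and has length at most $\alpha L-\Delta/30+5\theta L$.
\end{lemma}

\begin{proof}
For a cell $S$, let $s(S)$ be the total weight of the cycles that cover $\tp(S)$. Then $q(S)+s(S)\ge1-\theta$. Orient all cycles. A cycle that covers the top of $S\in\cS(\tau)$ has its own top outside $S$, so it enters $S$ by an edge of length at least $\tau$. Thus $\langle s\rangle\le L_C$. Consequently $\Gamma\le L_C+\theta M$, which also gives $M\le L+\theta M$ and $M\le2L$.

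Sample the paths, and sample each cycle $C$ independently with probability $\min\{1,0.7\lambda_C\}$. Let $H$ be the union, and add two copies of an edge set attaining $\conn(H)$. Consider a terminal-free component in Kruskal's formula, and the cell $S$ that contains its top. Then $S$ is missed, and no sampled cycle covers $\tp(S)$. Since $1-p\le e^{-p-p^2/2}$ and $e^{-0.7}\le\frac12$, a given cell has these two properties with probability at most $e^{-q-\kappa/2}\,2^{-s}$.

Put $q'=\min\{1,q\}$ and $s'=\min\{s,1-q'\}$, so that $0\le1-q'-s'\le\theta$. The weighted AM--GM inequality gives
\[
1/e\le e^{-q'}2^{-s'}\le q'/e+s'/2+\theta .
\]
Moreover, $e^{-\kappa/2}\le1-\frac38\min\{1,\kappa\}$. So the probability above is at most $q'/e+s/2+\theta-\frac18\min\{1,\kappa\}$. The expected length is therefore at most
\[
L_P+0.7L_C+\tfrac2eM_0+L_C+2\theta M-\tfrac14\Psi\le\alpha L-\tfrac1{30}\bigl((L_P-M_0)+L_C+\Psi\bigr)+2\theta M,
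\]
where we used $\alpha-1.7>\frac1{30}$. Now apply $L_C\ge\Gamma-\theta M$, equation~\eqref{eq:Delta} and $M\le2L$.
\end{proof}

\subsection{Parity Correction}\label{sec:parity}

We give two further roundings, one of which beats doubling when $\Delta$ is small. Both sample only the paths. Fix $\rho=10^{-3}$ and $\eta=10^{-6}$.

\subsubsection{Levels and bundles}

For $j\in\mathbb Z$, let $\tau_j$ minimize the step function $D$ on the interval $((1+\eta)^j,(1+\eta)^{j+1}]$. Write $\cS_j=\cS(\tau_j)$ and $D_j=D(\tau_j)$. Then
\begin{equation}\label{eq:levels}
\tau_j<\tau_{j+1}\le(1+\eta)^2\tau_j\qquad\text{and}\qquad\sum_j\tau_jD_j=O(\Delta).
\end{equation}
An edge $f$ has \emph{level} $j$ if $\tau_j\le\beta_f<\tau_{j+1}$. Then $c_f\ge\tau_j$, and the ends of $f$ lie in different parts at $\tau_j$ and in the same part at $\tau_{j+1}$. A cell is \emph{good} if its defect is at most $\frac1{16}$. An edge of level $j$ is \emph{regular} if it joins two good cells of $\cS_j$ and has length at most $(1+4\eta)\tau_j$.

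Consider the regular edges of level $j$ between two cells $S,S'\in\cS_j$. Define the distance between two such edges $uu'$ and $vv'$, with $u,v\in S$, as $c(u,v)+c(u',v')$. Choose a maximal set of these edges with pairwise distances greater than $\rho\tau_j$, and call them \emph{representatives}. Assign each representative to itself, and each other edge to a representative at distance at most $\rho\tau_j$. The edges assigned to one representative form a \emph{bundle} $b$. We write $\tau(b)=\tau_j$ and
\[
a_b=\sum_i\Pr[P_i\text{ uses an edge of }b].
\]
Note that $\sum_b\tau(b)a_b\le L$. A bundle is \emph{light} if $a_b\le1-\rho$, and \emph{heavy} otherwise. Put
\[
\Lambda=\sum_{b\text{ light}}\tau(b)\,a_b .
\]
The use of an edge by $P_i$ is \emph{exceptional} if the edge is not regular, or if an earlier edge of $P_i$ lies in the same bundle. Thus $a_b$ is the expected number of non-exceptional uses of edges in $b$.

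\begin{lemma}\label{lem:exc}
The exceptional uses have expected total length $O(\Delta)$.
\end{lemma}

\begin{proof}
If $\beta_f=0$, or if $f$ has level $j$ and $c_f>(1+4\eta)\tau_j$, then $c_f\ge(1+\eta)\beta_f$. So $c_f=O(c_f-\beta_f)$, and these edges contribute $O(\Delta)$. By~\eqref{eq:levels}, it remains to show that the expected number of other exceptional uses at level $j$ is $O(D_j)$.

We have $x(\delta(R(\tau_j)))\le2D_j$. A cell $S$ that is not good has $x(\delta(S))\le2+2\df(S)\le34\df(S)$. This accounts for the remaining edges that are not regular. If a path uses two edges of one bundle, then it has at least two pieces in one of the two cells of the bundle. A path with $p\ge2$ pieces in a cell crosses its boundary $2p\le4(p-1)$ times. So the expected number of repeated uses is at most $4\sum_{S\in\cS_j}(d(S)-q(S))\le4D_j$.
\end{proof}

\subsubsection{Light bundles}

\begin{lemma}\label{lem:light}
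We can compute a solution that visits $W$ and has length at most $\alpha L-\Omega(\Lambda)+O(\Delta)$.
\end{lemma}

\begin{proof}
Sample the paths, and let $H$ be their union. By Kruskal's formula, \eqref{eq:cell} and $M\le L+\Delta$,
\begin{equation}\label{eq:base}
\E[c(H)+2\conn(H)]\le L+2(M/e+\Delta)\le\alpha L+O(\Delta).
\end{equation}
In this proof, $j$ ranges over the levels that have a bundle.

\emph{Step 1: The missed cells span many circuits.}
Let $n_j$ be the number of missed cells in $\cS_j$. Let $G_j$ be the multigraph on these cells whose edges are the representatives of level $j$ that join two of them. Every missed cell of $\cS_{j+1}$ is a nonempty union of nodes of $G_j$, and no edge of $G_j$ leaves it. So a forest in $G_j$ has at most $n_j-n_{j+1}$ edges.

Choose a maximal family of node-disjoint circuits in $G_j$, where two parallel edges count as a circuit. Let $\nu_j$ be the number of nodes on these circuits. Give each bundle the weight $g_b=\min\{1,3a_b\}$. The bundles of level $j$ at a good cell $S$ have total weight at most $6d(S)\le7$. Deleting the nodes of the circuits leaves a forest. Hence
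\begin{equation}\label{eq:Z}
7\nu_j\ge Z_j:=\sum_{b\text{ of level }j}g_b\,\mathbf 1[\text{both cells of $b$ are missed}]-(n_j-n_{j+1}).
\end{equation}

Let $b$ join $S$ and $S'$. A path that uses $b$ meets both cells, so $q(S\cup S')\le q(S)+q(S')-a_b$. Also $\kappa(S\cup S')\le2\kappa(S)+2\kappa(S')$. As the cells are good, we have $a_b<2$ and $\kappa(S),\kappa(S')<1$. So \eqref{eq:miss} gives
\[
\Pr[S\text{ and }S'\text{ are missed}]\ge e^{a_b-2}-\df(S)-\df(S').
\]
The sum in~\eqref{eq:Z} thus has expectation at least $\sum_bg_be^{a_b-2}-7D_j$.

By~\eqref{eq:cell}, $\E[n_j]$ differs from $|\cS_j|/e$ by at most $D_j$. Likewise, the total $x$-value of the edges between different parts at $\tau_j$ differs from $|\cS_j|$ by at most $D_j$. The same holds for $j+1$. The edges of level $j$ have total $x$-value $\sum_ba_b+u_j$, where $u_j$ is the expected number of their exceptional uses. Taking differences, we obtain
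\[
\E[Z_j]\ge\frac1e\sum_{b\text{ of level }j}\bigl(g_be^{a_b-1}-a_b\bigr)-O(D_j+D_{j+1}+u_j).
\]
If $a_b\le\frac13$, the summand is at least $(3/e-1)a_b$. Otherwise it equals $e^{a_b-1}-a_b$. This is always nonnegative, and it is at least $e^{-\rho}-1+\rho>0$ if $b$ is light. By~\eqref{eq:levels} and Lemma~\ref{lem:exc},
\begin{equation}\label{eq:EZ}
\sum_j\tau_j\,\E[Z_j]\ge\Omega(\Lambda)-O(\Delta).
\end{equation}

Let $m$ be the least integer with $(1+\eta)^{m-1}\ge2$, so that $\tau_{j+m}\ge2\tau_j$. Select the residue class of levels modulo $m$ for which $Y=\sum\tau_j\nu_j$, summed over the class, is largest. Keep only the circuits of the selected levels. Then
\begin{equation}\label{eq:Y}
Y\ge\frac1{7m}\sum_j\tau_jZ_j .
\end{equation}

\emph{Step 2: The forest.}
In each circuit, call one edge \emph{closing} and the others \emph{preferred}. Lower the length of every preferred edge of level $j$ to $\tau_j$. Run Kruskal's algorithm on $W$ with $V(H)$ contracted, letting preferred edges win ties, and let $F$ be the result. In the original lengths,
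\[
c(F)\le\conn(H)+4\eta Y .
\]
In the contracted graph, the ends of an edge of level less than $j$ are already connected by edges of original length less than $\tau_j$. So, when the algorithm reaches length $\tau_j$, every missed cell of $\cS_j$ is a component, spanned by a tree in $F$. The preferred edges of level $j$ form disjoint paths on these components and are all accepted. Thus the closing edge of each circuit $C$ forms a cycle $\widehat C$ with edges of $F$. This cycle consists of the edges of $C$ and of paths inside the cells of $C$.

A circuit of level $j$ with two edges consists of two representatives between the same cells. So one of the two inner paths of $\widehat C$ has length at least $\rho\tau_j/2$. Choose one such path for each two-edge circuit, and let $I\subseteq F$ be the union of the chosen paths. Let $k_j$ be the number of two-edge circuits at a selected level $j$. Their chosen paths lie in $k_j$ distinct cells of $\cS_j$. For each of these cells, either an edge of $I$ leaves it, or it contains the whole component of $I$ in which its path lies. Therefore
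\[
k_j\le2\,\bigl|\{f\in I:c_f\ge\tau_j\}\bigr|+\bigl|\{\text{components of $I$ of length at least }\rho\tau_j/2\}\bigr| .
\]
For every $z$, the selected values $\tau_j\le z$ sum to at most $2z$. Hence the contribution $Y_2=2\sum\tau_jk_j$ of the two-edge circuits to $Y$ satisfies
\begin{equation}\label{eq:Y2}
Y_2\le2\,(4+4/\rho)\,c(I)\le10\,c(I)/\rho .
\end{equation}

\emph{Step 3: The join.}
Pick each cycle $\widehat C$ independently with probability $\frac14$. Let $J$ be the symmetric difference of $F$ and all picked cycles. This is an $\odd(F)$-join. A closing edge belongs to $J$ with probability $\frac14$. An edge of $F$ that lies on $p$ of the cycles is absent from $J$ with probability $(1-2^{-p})/2$. This is $\frac14$ for $p=1$ and at least $\frac38$ for $p\ge2$. Every edge of $I$ has $p\ge1$, and a preferred edge in $I$ has $p\ge2$. Writing $\tau(C)=\tau_j$ for a circuit of level $j$, we get
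\begin{align*}
c(F)-\E[c(J)]&\ge\frac14\sum_C\bigl((|C|-1)-(1+4\eta)\bigr)\tau(C)+\frac{c(I)}8\\
&\ge\frac{Y-Y_2}{12}-\eta Y+\frac{\rho Y_2}{80}\ \ge\ \Bigl(\frac\rho{80}-\eta\Bigr)Y .
\end{align*}
Here the expectation is over the picked cycles only. We used \eqref{eq:Y2} and the fact that $|C|-2\ge|C|/3$ for $|C|\ge3$.

Graft $F$ and a shortest $\odd(F)$-join onto $H$. Since $\rho/80-9\eta\ge3\eta$, the length is at most
\[
c(H)+2\conn(H)-3\eta Y\le c(H)+2\conn(H)-\frac{3\eta}{7m}\sum_j\tau_jZ_j
\]
by~\eqref{eq:Y}. The lemma follows from \eqref{eq:base} and~\eqref{eq:EZ}.
\end{proof}

\subsubsection{Heavy bundles}

In a $3$-edge-connected graph, the value $\frac13$ on every edge pays for any parity correction. We show that the representatives of the heavy bundles have this property on all cuts that matter.

\begin{lemma}\label{lem:heavy}
We can compute a solution that visits $W$ and has length at most $1.71L+O(\Lambda+\Delta)$.
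\end{lemma}

\begin{proof}
Let $A$ be the set of representatives of the heavy bundles. Then $c(A)\le\frac{1+4\eta}{1-\rho}L\le1.002L$.

Sample the paths, and turn each $P_i$ into a walk $\widetilde P_i$ as follows. Consider a non-exceptional use of an edge $vv'$ in a heavy bundle with representative $uu'$, where $u$ lies in the cell of $v$. Replace it by the walk $v,u,u',v'$, and call this traversal of $uu'$ \emph{main}. All other edge traversals of $\widetilde P_i$ are \emph{spare}. Let $\xi$ be the vector that counts the spare traversals of all $k$ walks, and let $\bar\xi=\E[\xi]$. A spare traversal is an exceptional use, a non-exceptional use of a light bundle, or part of a detour to a representative. So Lemma~\ref{lem:exc} gives
\[
c(\bar\xi)\le\rho L+O(\Lambda+\Delta).
\]
The main traversals have expected length at most $(1+4\eta)L$.

Each walk has at most one main traversal of a given $f\in A$. Let $p_i(f)$ be the probability that $\widetilde P_i$ has one. If $f$ represents $b$, and $S$ is one of the two good cells of $b$, then
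\begin{equation}\label{eq:p}
\sum_ip_i(f)=a_b>1-\rho\qquad\text{and}\qquad p_i(f)\le q_i(S)\le\sqrt{\kappa(S)}\le\tfrac14 .
\end{equation}
Let $F$ consist of the edges of $A$ without a main traversal. Then $\E[c(F)]\le e^{\rho-1}c(A)$.

We claim that a shortest $\odd(F)$-join has length at most $c(z)$, where
\[
z=\tfrac13\chi^A+2\bar\xi+\xi .
\]
Suppose that $|F\cap\delta(U)|$ is odd and $z(\delta(U))<1$. Then $|A\cap\delta(U)|\le2$, $\bar\xi(\delta(U))<\frac12$ and $\xi(\delta(U))=0$. By~\eqref{eq:p}, a fresh sample of $\widetilde P_i$ crosses this cut with probability less than $2\cdot\frac14+\frac12=1$. So $U$ does not separate $s_i$ from $t_i$ for any $i$, and every possible walk $\widetilde P_i$ crosses the cut an even number of times.

Let $f$ be the only edge of $F$ in the cut. If the cut contained a second edge of $A$, some sampled walk would have a main traversal of that edge. This walk would cross the cut exactly once, which is impossible. So $A\cap\delta(U)=\{f\}$. But then every possible walk with a main traversal of $f$ also has a spare traversal across the cut. This gives $\bar\xi(\delta(U))>1-\rho$, a contradiction. The claim follows.

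Next we bound $\conn(A)$. Every terminal-free component of $(W,A\cup\{f:c_f<\tau\})$ contains a cell $S\in\cS(\tau)$. Whenever $P_i$ meets $S$, the walk $\widetilde P_i$ enters the component, and it does so by a spare traversal of length at least $\tau$. So the expected number of such traversals entering the component is at least $q(S)$. The number of these components is therefore at most
\[
\bar\xi(\{f:c_f\ge\tau\})+\sum_{S\in\cS(\tau)}\bigl(1-\min\{1,q(S)\}\bigr).
\]
Integrating gives $\conn(A)\le c(\bar\xi)+\Gamma$.

Add to the walks the set $F$, a shortest $\odd(F)$-join, and two copies of an edge set attaining $\conn(A)$. The added multigraph has even degrees. The union contains $A$, so it connects every vertex of $W$ to a terminal, and grafting applies. The expected length is at most
\[
(1+4\eta)L+\bigl(e^{\rho-1}+\tfrac13\bigr)c(A)+6c(\bar\xi)+2\Gamma\le1.71L+O(\Lambda+\Delta),
\]
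because $1+4\eta+1.002\,(e^{\rho-1}+\frac13)+6\rho=1.7089\ldots$
\end{proof}

\subsection{Bounding the Total Cost}\label{sec:total}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
We have $\alpha-1.71>\frac1{40}$. By Lemmas~\ref{lem:double}, \ref{lem:light} and~\ref{lem:heavy}, there are rational constants $0<\gamma_1\le1\le\gamma_2$, independent of $\theta$, such that the three solutions of Step~\ref{line:three} have lengths at most
\[
\alpha L-\frac\Delta{30}+5\theta L,\qquad
\alpha L-\gamma_1\Lambda+\gamma_2\Delta,\qquad
\alpha L-\frac L{40}+\gamma_2(\Lambda+\Delta).
\]
Set $\theta=\gamma_1/(24000\gamma_2^2)$. Average the three bounds with weights proportional to $1$, $1/(60\gamma_2)$ and $\gamma_1/(60\gamma_2^2)$, which sum to at most $2$. The terms with $\Lambda$ cancel, and the coefficient of $\Delta$ is at most zero. So the shortest of the three solutions has length at most $\alpha L-\frac12(10\theta-5\theta)L\le(\alpha-\theta)L$. Its penalty is at most $\Pi/\theta$. By Lemma~\ref{lem:lp}, its cost is at most
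\begin{equation}\label{eq:fin1}
(\alpha-\theta)(L+\Pi/\theta)\le(\alpha-\theta)L^*+2\Pi^*/\theta+2\eps\,\opt .
\end{equation}
Since $\frac53\le0.97\alpha$, Lemmas~\ref{lem:lp} and~\ref{lem:gw} show that the solution of Step~\ref{line:first} costs at most
\begin{equation}\label{eq:fin2}
\alpha\,(L^*+0.97\,\Pi^*+\eps\,\opt)\le\alpha\,\opt-\Pi^*/20+2\eps\,\opt .
\end{equation}
If $\Pi^*\le\theta^2\opt/4$, then \eqref{eq:fin1} is at most $(\alpha-\theta/2+2\eps)\opt$. Otherwise \eqref{eq:fin2} is at most $(\alpha-\theta^2/80+2\eps)\opt$. Choosing $\eps=\theta^2/320$ proves the theorem with $\eps_0=\theta^2/160$. All parameters are constants, so the running time is polynomial.
\end{proof}

\section{Prize-collecting Multi-Path TSP}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By introducing copies at distance zero, we may assume that the $2k$ terminals are distinct. A family of $s_i$-$t_i$ walks can be shortcut to disjoint paths that visit the same vertices. So the instance has the form described in Section~\ref{sec:prelim}, except that $t_i$ and $s_{i+1}$ need not be at distance zero. Neither Algorithm~\ref{alg:main} nor its analysis uses that property. In particular, the join in Lemma~\ref{lem:heavy} does not require the walks to form a closed tour. The algorithm therefore has the same guarantee.
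\end{proof}

\section{Discussion}

Almost all of the numerical improvement comes from Lemmas~\ref{lem:lp} and~\ref{lem:gw}, which already give the factor $1+\frac2e+\eps$ for every fixed $\eps>0$. Sections~\ref{sec:double} and~\ref{sec:parity} add a qualitative conclusion: the natural value $1+\frac2e$ is not the approximation threshold of these problems, with or without penalties.

Our results have three limitations. The running time is a polynomial of enormous degree, because $h$ grows very fast with $1/\eps$. The guarantees are relative to the optimum, so they do not bound the integrality gaps of the stroll relaxations of \cite{AMN,AMR}. Finally, we do not reach the factor $\frac32$ that is known for PCTSP, and we do not know whether it can be achieved for unbounded $k$. A natural intermediate goal is $\frac43+\frac1e\approx1.701$, the value that the argument of Lemma~\ref{lem:heavy} approaches when all bundles are heavy.

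\begin{thebibliography}{99}

\bibitem{Ali} M.~Alimi. Prize-collecting TSP below $3/2$. arXiv:2612.37730, 2026.

\bibitem{ADMPV} M.~Alimi, N.~Dahlmeier, T.~M\"omke, P.~Pabst and L.~Vargas Koch. Approximating graphic multi-path TSP and graphic ordered TSP. Preprint, 2025.

\bibitem{AMR} M.~Alimi, T.~M\"omke and M.~Ruderer. Approximating prize-collecting variants of TSP. In \emph{MFCS}, 2025. arXiv:2411.14994.

\bibitem{AR} M.~Alimi and M.~Ruderer. Improved approximation algorithms for multi-path TSP and ordered TSP. arXiv:2611.29809, 2026.

\bibitem{ABHK} A.~Archer, M.~Bateni, M.~Hajiaghayi and H.~Karloff. Improved approximation algorithms for prize-collecting Steiner tree and TSP. \emph{SIAM J. Comput.} 40, 2011.

\bibitem{AMN} S.~Armbruster, M.~Mnich and M.~N\"agele. A $(3/2+1/e)$-approximation algorithm for ordered TSP. In \emph{APPROX}, 2024.

\bibitem{Aro} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.

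\bibitem{BGSW} D.~Bienstock, M.~X. Goemans, D.~Simchi-Levi and D.~P. Williamson. A note on the prize collecting traveling salesman problem. \emph{Math. Program.} 59, 1993.

\bibitem{BKN} J.~Blauth, N.~Klein and M.~N\"agele. A better-than-1.6-approximation for prize-collecting TSP. In \emph{IPCO}, 2024.

\bibitem{BFMS} M.~B\"ohm, Z.~Friggstad, T.~M\"omke and J.~Spoerhase. Approximating traveling salesman problems using a bridge lemma. In \emph{SODA}, 2025.

\bibitem{Chr} N.~Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.

\bibitem{EJ} J.~Edmonds and E.~L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Program.} 5, 1973.

\bibitem{GW} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.

\bibitem{KKO} A.~R. Karlin, N.~Klein and S.~Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. In \emph{STOC}, 2021.

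\bibitem{Li} H.~Li. Approximating prize-collecting TSP below 1.556. arXiv:2609.24944, 2026.

\bibitem{Li2} H.~Li. Reducing prize-collecting stroll and related routing problems to prize-collecting TSP. arXiv:2606.18157, 2026.

\bibitem{Ser} A.~I. Serdyukov. On some extremal walks in graphs (in Russian). \emph{Upravlyaemye Sistemy} 17, 1978.

\bibitem{Tal} K.~Talwar. Bypassing the embedding: algorithms for low dimensional metrics. In \emph{STOC}, 2004.

\bibitem{Zin} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.

\end{thebibliography}
\end{document}
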